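\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Re{\textup{Re}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\parskip5pt

\title[A Short Proof of Elliott's Comparison Theorem]{Mean Values of Multiplicative Functions: \\ A Short Proof of Elliott's Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Statement of results}

When a complex multiplicative function $h$ is dominated by a non-negative multiplicative function $g$, one expects the ratio of
\[
B(x)=\sum_{n\le x}h(n)\qquad\text{to}\qquad A(x)=\sum_{n\le x}g(n)
\]
to be governed by the ratio of the two Euler products. Elliott \cite[Theorem 4]{E} confirmed this with no restriction on the arguments of $h$, and without asking $g$ to have a mean on the primes.

This paper gives a short, self-contained proof of his theorem. Both of its cases come from one Fourier integral, and $A(x)$ is never evaluated asymptotically. The proof also needs less of $g$, and thereby answers one of the two questions with which \cite{E} ends.

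Throughout, $p$ is a prime, $q$ is a prime-power, and $g$, $h$ are multiplicative with $|h(n)|\le g(n)$. We keep Elliott's upper bound hypotheses: for some $\beta\ge1$,
\begin{equation}\label{upper}
g(p)\le\beta,\qquad \sum_{p,\,k\ge2}\frac{g(p^k)}{p^k}<\infty,\qquad \sum_{q\le y}g(q)\log q\ll y\quad(y\ge2).
\end{equation}
Our lower bound hypothesis is that
\begin{equation}\label{lower}
\liminf_{x\to\infty}\sum_{x^b<p\le x}\frac{g(p)}p>0\quad\text{for some } b,\ 0<b<1.
\end{equation}
For multiplicative $f$ with $|f|\le g$, and real $\tau$, put
\[
\Pi_x(f,\tau)=\prod_{p\le x}\Big(1+\sum_{k\ge1}f(p^k)p^{k(i\tau-1)}\Big),\qquad P(x)=\Pi_x(g,0),\qquad M(x)=\frac{P(x)}{\log x}.
\]
The two cases are distinguished by the series of non-negative terms
\begin{equation}\label{series}
\sum_p p^{-1}\big(g(p)-\Re h(p)p^{it}\big).
\end{equation}

There are three theorems. The first two combine to give the third.

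\begin{theorem}\label{T1}
Assume \eqref{upper} and \eqref{lower}, and let $x\to\infty$.
\begin{enumerate}
\item[(i)] If \eqref{series} converges for the real number $t$, then
\[
B(x)=\frac{x^{-it}}{1-it}\,\frac{\Pi_x(h,t)}{P(x)}\,A(x)+o(xM(x)).
\]
\item[(ii)] If \eqref{series} diverges for every real $t$, then $B(x)=o(xM(x))$.
\item[(iii)] If $z\le x$ and $\log z\sim\log x$, then $A(z)/z=A(x)/x+o(M(x))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{upper}. Then $A(x)\gg xM(x)$ for $x\ge2$ if and only if \eqref{lower} holds.
\end{theorem}

\noindent\emph{Remark}. If $g$ is merely bounded on the primes, then $\mu^2g$ satisfies \eqref{upper}. So \eqref{lower} still gives $A(x)\gg x(\log x)^{-1}\prod_{p\le x}(1+g(p)/p)$, which is the conclusion of \cite[Theorem 2]{E}.

\begin{theorem}\label{T3}
Assume \eqref{upper} and \eqref{lower}, and let $x\to\infty$. If \eqref{series} converges for the real number $t$, then
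\[
B(x)=\frac{x^{-it}}{1-it}\prod_{p\le x}\frac{1+h(p)p^{it-1}+h(p^2)p^{2(it-1)}+\cdots}{1+g(p)p^{-1}+g(p^2)p^{-2}+\cdots}\;A(x)+o(A(x)).
\]
If it diverges for every real $t$, then $B(x)=o(A(x))$.
\end{theorem}

\noindent\emph{Remark}. Elliott's theorem is Theorem \ref{T3} with \eqref{lower} replaced by the assumption that, for some $c>0$ and \emph{every} $b$ in $(0,1)$,
\begin{equation}\label{ell}
\liminf_{x\to\infty}\frac1{(1-b)\log x}\sum_{x^b<p\le x}\frac{g(p)\log p}{p}\ge c.
\end{equation}
Since $\log p\le\log x$, this implies \eqref{lower}. The converse fails: let $g(p)$ be $0$ and $1$ on alternate intervals $(\exp 2^k,\exp 2^{k+1}]$.

\section{Background}

For $g=1$, Theorem \ref{T3} is the theorem of Hal\'asz \cite{Ha}. Wirsing \cite{W} treated majorants for which $(\log x)^{-1}\sum_{p\le x}p^{-1}g(p)\log p$ has a positive limit, with a restriction on the values of $h$. Indlekofer, K\'atai and Wagner \cite{IKW} obtained the full alternative in that setting. Mangerel \cite{Ma} and Tenenbaum \cite{T17,T25} have proved effective comparison theorems. These supply rates of convergence, which we do not, but their hypotheses on the higher prime-powers are stronger than \eqref{upper}.

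Elliott constructs a subsequence of the primes on which Wirsing's hypothesis holds, and splits $g$ and $h$ accordingly. He applies Wirsing's S\"atze 1.1 and 1.2.2 to one factor, and a Tauberian theorem for Laplace transforms to the other. For the divergent case he extends a Hal\'asz-type inequality of Elliott and Kish \cite{EK}.

None of these results is used here, nor is a sieve or the prime number theorem. We need the estimates of Chebyshev and Mertens, Fourier inversion, Plancherel's identity, and the elementary relations
\begin{equation}\label{zeta}
\sum_{p\le x}\frac{\cos(u\log p)}p=\log\Big|\zeta\Big(1+\frac1{\log x}+iu\Big)\Big|+O(1),\qquad \zeta(s)=\frac1{s-1}+O(|s|),
\end{equation}
which hold uniformly for $x\ge2$, real $u$ and $\Re s>1$.

Several of the devices are borrowed. Granville, Harper and Soundararajan \cite{GHS1,GHS2} prove Hal\'asz's inequality by way of three Dirichlet series, one bounded pointwise and two in mean square. We obtain three factors by requiring a prime divisor in each of two ranges, as do Matom\"aki and Radziwi{\l}{\l} \cite{MR}. I recall the division into small, medium and large primes, as a route to a weak Hal\'asz inequality for $|h|\le1$, from Tao's notes \cite{Tao}. The separation of small, moderate and large frequencies is Hal\'asz's. Lemma \ref{L1} is a standard bound of the type in \cite{HR}, Lemma \ref{L4} adapts a computation in \cite[\S3]{E}, and Lemma \ref{L5} is essentially due to Barban \cite{B}. All are proved below. Inequalities such as \eqref{cheb} underlie the work of Wirsing and the lower bounds of Hildebrand \cite{Hi}.

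The saving comes from applying the three-factor integral to $h$ and $g$ together. It then gives the main term as well as the upper bound, and higher prime-powers need no separate treatment. Its special case $h=g$ supplies the regularity of $A(x)$ that we need, first to remove a smooth weight and then to bound $A(x)$ from below.

\section{Proof of Theorem \ref{T1}}

Implied constants may depend on $g$, $h$ and the test functions introduced below. Other dependence is shown by subscripts. In $o$-terms, all auxiliary parameters are fixed. We write $L=\log x$.

For $|f|\le g$, the factor of $\Pi_x(f,\tau)$ at $p$ has the form
\begin{equation}\label{factor}
(1+r_p(\tau))\exp\big(f(p)p^{i\tau-1}\big),\qquad r_p(\tau)\ll p^{-2}+\sum_{k\ge2}g(p^k)p^{-k}.
\end{equation}
By \eqref{upper}, $\prod_p(1+r_p(\tau))$ converges absolutely and uniformly to a bounded continuous function $C_f(\tau)$, and $C_g(0)>0$. Hence $P(x)\asymp\exp\big(\sum_{p\le x}g(p)/p\big)$, and
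\begin{equation}\label{dist}
\Pi_x(h,\tau)\ll P(x)e^{-D(x,\tau)},\quad\text{where}\quad D(x,\tau)=\sum_{p\le x}\frac{g(p)-\Re h(p)p^{i\tau}}p.
\end{equation}
Cutting $(y,x]$ at the points $x^b,x^{b^2},\dots$, we obtain from \eqref{lower} an $\alpha>0$ such that
\begin{equation}\label{mass}
\sum_{y<p\le x}\frac{g(p)}p\ge\alpha\log\frac{\log x}{\log y}-O(1),\qquad 2\le y\le x.
\end{equation}
In the same range, therefore,
\begin{equation}\label{growth}
\Big(\frac{\log x}{\log y}\Big)^{\alpha}\ll\frac{P(x)}{P(y)}\ll\Big(\frac{\log x}{\log y}\Big)^{\beta},
\end{equation}
where the upper bound needs only \eqref{upper}.

\begin{lemma}\label{L1}
Uniformly for multiplicative $f$ with $0\le f\le g$, and for $x\ge2$,
\[
\sum_{n\le x}f(n)\ll\frac{x}{\log x}\,\Pi_x(f,0).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
Since $\log x\le x/n+\sum_{q\|n}\log q$, the last part of \eqref{upper} gives
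\[
\log x\sum_{n\le x}f(n)\le x\sum_{n\le x}\frac{f(n)}n+\sum_{m\le x}f(m)\sum_{q\le x/m}g(q)\log q\ll x\sum_{m\le x}\frac{f(m)}m\le x\,\Pi_x(f,0).\qedhere
\]
\end{proof}

A \emph{test function} is a smooth complex function $\phi$ with compact support in $(0,2)$. Put
\[
S(h,\phi,z)=\frac1z\sum_n h(n)\phi\Big(\frac nz\Big),\qquad \widehat\phi(\tau)=\int_0^\infty\phi(u)u^{-i\tau}\,du.
\]
Integration by parts gives $\widehat\phi(\tau)\ll(1+|\tau|)^{-3}$, and Fourier inversion in the variable $\log u$ gives $\phi(u)=(2\pi)^{-1}\int\widehat\phi(\tau)u^{i\tau-1}\,d\tau$.

Fix $\varepsilon$ in $(0,1)$, let $x$ be large, set $y=x^{\varepsilon^2}$, and divide the primes up to $2x$ among
\[
I_0=[2,y],\qquad I_1=(y,x^{\varepsilon}],\qquad I_2=(x^{\varepsilon},2x].
\]
Let $H_j(\tau)$ and $G_j(\tau)$ be the parts of $\Pi_{2x}(h,\tau)$ and $\Pi_{2x}(g,\tau)$ that come from $I_j$. By \eqref{growth},
\begin{equation}\label{blocks}
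|H_0(\tau)|\le P(x),\qquad |H_j(\tau)|\le G_j(0),\qquad \varepsilon^{-\alpha}\ll G_j(0)\ll_\varepsilon1\qquad(j=1,2).
\end{equation}
Put $F_h=H_0(H_1-1)(H_2-1)$, and likewise $F_g=G_0(G_1-1)(G_2-1)$.

\begin{lemma}\label{L2}
Let $\phi$ be a test function. Uniformly for $\sqrt x\le z\le x$ and measurable $E\subset\mathbb R$,
\[
S(h,\phi,z)=\frac1{2\pi}\int_EF_h(\tau)\widehat\phi(\tau)z^{-i\tau}\,d\tau+O(\varepsilon^\alpha M(x))+O_\varepsilon\Big(\frac1L\sup_{\tau\notin E}\frac{|H_0(\tau)|}{1+|\tau|}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $j=1$ or $2$. By Lemma \ref{L1}, the integers with no prime factor in $I_j$ contribute $\ll P(2x)/(G_j(0)L)\ll\varepsilon^\alpha M(x)$ to $S(h,\phi,z)$. Now $F_h(\tau)$ is the absolutely convergent sum of $h(n)n^{i\tau-1}$ over those $n$ that have a prime factor in $I_1$, one in $I_2$, and none above $2x$. Fourier inversion therefore gives the lemma for $E=\mathbb R$, without the last term.

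To discard the complement of $E$ it is enough, by the Cauchy--Schwarz inequality and the bound for $\widehat\phi$, to show that
\[
\int_{-\infty}^\infty\frac{|H_j(\tau)-1|^2}{1+\tau^2}\,d\tau\ll_\varepsilon\frac1L\qquad(j=1,2).
\]
Let $U(v)$ be the sum of $h(n)$ over the integers $1<n\le v$ composed of primes in $I_j$. Then $H_j(\tau)-1=(1-i\tau)\int_1^\infty U(v)v^{i\tau-2}\,dv$. By Plancherel's identity our integral equals
\[
2\pi\int_1^\infty\frac{|U(v)|^2}{v^3}\,dv\le2\pi\,\sup_v\frac{|U(v)|}v\int_1^\infty\frac{|U(v)|}{v^2}\,dv\le 2\pi\,G_j(0)\sup_v\frac{|U(v)|}v.
\]
Since $U(v)=0$ for $v\le y$, Lemma \ref{L1} shows the supremum to be $\ll G_j(0)/\log y$. The required bound now follows from \eqref{blocks}.
\end{proof}

The next two lemmas describe the Euler products when \eqref{series} converges for $t=0$, first away from $\tau=0$ and then near it.

\begin{lemma}\label{L3}
Suppose that \eqref{series} converges for $t=0$. There is a $\kappa>0$ such that, for each $T\ge1$,
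\[
\Pi_x(h,\tau)\ll_TP(x)(|\tau|\log x)^{-\kappa},\qquad 0<|\tau|\le T,\quad x\ge2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L3}]
Put $w=\exp(T/|\tau|)$. If $w>x$ the bound is trivial, so let $w\le x$. We have
\[
Q(\theta):=\cos^{2N}(\theta/2)=\sum_{k=0}^N\gamma_k\cos k\theta,\qquad\gamma_k\ge0,\qquad\gamma_0=4^{-N}\binom{2N}N.
\]
Fix $N$ so large that $\beta\gamma_0\le\alpha/2$. For $1\le k\le N$, the sum of $p^{-1}\cos(k\tau\log p)$ over $p\le x$ is at most $\log(1/|\tau|)+O_T(1)$, by \eqref{zeta}. The same sum over $p\le w$ equals $\log\log w+O(1+k|\tau|\log w)=\log(1/|\tau|)+O_T(1)$. Subtracting, and summing over $k$, we find that
\[
\sum_{w<p\le x}\frac{g(p)Q(\tau\log p)}p\le\beta\sum_{w<p\le x}\frac{Q(\tau\log p)}p\le\frac\alpha2\log\frac{\log x}{\log w}+O_T(1).
\]
Next, $\Re\big(h(p)(1+e^{i\theta})\big)\le2g(p)|\cos(\theta/2)|$, and $1-Q(\theta)\le2N(1-|\cos(\theta/2)|)$. With \eqref{mass} these give
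\[
D(x,0)+D(x,\tau)\ge\frac1N\sum_{w<p\le x}\frac{g(p)(1-Q(\tau\log p))}p\ge\frac\alpha{2N}\log(|\tau|\log x)-O_T(1).
\]
As $D(x,0)$ is bounded, \eqref{dist} gives the lemma with $\kappa=\alpha/(2N)$.
\end{proof}

Put $R(x)=\Pi_x(h,0)/P(x)$, so that $|R(x)|\le1$.

\begin{lemma}\label{L4}
Suppose that \eqref{series} converges for $t=0$, and fix $K\ge1$. Then, uniformly for $|\tau|\le K/L$,
\[
H_0(\tau)=(R(x)+o(1))G_0(\tau),\qquad H_j(\tau)=(1+o(1))G_j(\tau)\quad(j=1,2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L4}]
Let $d_p=h(p)-g(p)$. Since $|d_p|^2\le2\beta(g(p)-\Re h(p))$, the series $\sum|d_p|^2/p$ converges. For each fixed $v$, the Cauchy--Schwarz inequality gives
\[
\xi:=\frac1L\sum_{p\le2x}\frac{|d_p|\log p}p\ll\Big(\sum_{p>v}\frac{|d_p|^2}p\Big)^{1/2}+o(1),
\]
so $\xi\to0$. As $\sum_{y<p\le2x}|d_p|/p\le\varepsilon^{-2}\xi$, the assertion for $j=1,2$ follows from \eqref{factor}. Since $\tau\to0$, \eqref{factor} also gives, with $C=C_h(0)/C_g(0)$,
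\[
\frac{H_0(\tau)}{G_0(\tau)}=(C+o(1))\exp\Big(\sum_{p\le y}d_pp^{i\tau-1}\Big),\qquad R(x)=(C+o(1))\exp\Big(\sum_{p\le x}\frac{d_p}p\Big).
\]
The two exponents differ by at most $(K+\varepsilon^{-2})\xi=o(1)$, and the second has non-positive real part.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}]
Let $\phi$ be a test function and let $T\ge1$.

\emph{The divergent case}. Suppose that \eqref{series} diverges for every $t$. The continuous functions $D(y,\tau)$ increase to infinity with $y$, and by Dini's theorem do so uniformly for $|\tau|\le T$. By \eqref{dist}, $H_0(\tau)=o(P(x))$ in that range. Lemma \ref{L2} with $E$ empty gives
\[
S(h,\phi,x)/M(x)=O(\varepsilon^\alpha)+O_\varepsilon(T^{-1})+o(1).
\]
Letting $x\to\infty$, $T\to\infty$ and $\varepsilon\to0$ in turn, we obtain
\begin{equation}\label{smooth2}
S(h,\phi,x)=o(M(x)).
\end{equation}

\emph{The convergent case}. Suppose that \eqref{series} converges for $t=0$. Fix once and for all a test function $\psi$ with $\widehat\psi(0)=1$, and let $z\le x$ with $\log z\sim\log x$. Apply Lemma \ref{L2} to both $S(h,\phi,x)$ and $S(g,\psi,z)$, with $E=[-K/L,K/L]$. On $E$ we have $F_g(\tau)\ll_\varepsilon P(x)$, and
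\[
F_h(\tau)=R(x)F_g(\tau)+o(P(x)),\qquad \widehat\phi(\tau)x^{-i\tau}=\widehat\phi(0)\,\widehat\psi(\tau)z^{-i\tau}+o(1).
\]
The first estimate follows from Lemma \ref{L4} and \eqref{blocks}. The second holds because $\tau$ and $\tau\log(x/z)$ tend to zero. Since $E$ has length $2K/L$, the integral for $h$ is $R(x)\widehat\phi(0)$ times that for $g$, to within $o(M(x))$.

For $K/L<|\tau|\le T$, Lemma \ref{L3}, applied at $y$ to both $h$ and $g$, shows that $H_0(\tau)$ and $G_0(\tau)$ are $\ll_TP(x)(\varepsilon^2K)^{-\kappa}$. For $|\tau|>T$ we bound them by $P(x)$. Thus
\[
\frac{S(h,\phi,x)-R(x)\widehat\phi(0)S(g,\psi,z)}{M(x)}=O(\varepsilon^\alpha)+O_\varepsilon(T^{-1})+O_{\varepsilon,T}(K^{-\kappa})+o(1).
\]
Letting $x\to\infty$, $K\to\infty$, $T\to\infty$ and $\varepsilon\to0$ in turn, we obtain
\begin{equation}\label{smooth1}
S(h,\phi,x)=R(x)\widehat\phi(0)S(g,\psi,z)+o(M(x)).
\end{equation}

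\emph{Removal of the smoothing}. For real $t$, let $\chi_t(u)=u^{-it}$ on $(0,1]$, and $\chi_t(u)=0$ for $u>1$. We claim that \eqref{smooth2} and \eqref{smooth1} remain true for $\phi=\chi_t$.

Given $\delta$ in $(0,1/4)$, choose a test function $\phi$, with $|\phi|\le1$, that equals $\chi_t$ outside $(0,\delta]\cup[1-\delta,1]$. Choose also a test function $\omega\ge0$ with $\omega\ge1$ on $[1-\delta,1]$ and $\widehat\omega(0)\le2\delta$. Lemma \ref{L1} gives $S(g,\psi,z)\ll M(x)$, so \eqref{smooth1} with $h=g$ gives $S(g,\omega,x)\ll(\delta+o(1))M(x)$. Using Lemma \ref{L1} again,
\[
|S(h,\chi_t,x)-S(h,\phi,x)|\le2A(\delta x)/x+2S(g,\omega,x)\ll(\delta+o(1))M(x),
\]
with an implied constant independent of $\delta$. Also $\widehat\phi(0)=\widehat{\chi_t}(0)+O(\delta)$. The claim follows on letting $\delta\to0$.

Part (ii) is now \eqref{smooth2} with $\phi=\chi_0$. Taking $h=g$ and $\phi=\chi_0$ in \eqref{smooth1} gives
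\begin{equation}\label{Apsi}
A(x)/x=S(g,\psi,z)+o(M(x)).
\end{equation}
With $z$ in place of $x$ this reads $A(z)/z=S(g,\psi,z)+o(M(z))$, and (iii) follows because $M(z)\ll M(x)$. For (i), apply \eqref{smooth1} to the function $h(n)n^{it}$, with $\phi=\chi_t$. The left side is $x^{it-1}B(x)$. By \eqref{Apsi} the right side is
\[
\frac{\Pi_x(h,t)}{P(x)}\cdot\frac1{1-it}\cdot\frac{A(x)}x+o(M(x)).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}

Write $a(z)=A(z)/z$. We begin with the size of $a(z)$ on average.

\begin{lemma}\label{L5}
Assume \eqref{upper}. For all large $x$,
\[
P(x)\ll\int_1^xa(z)\,\frac{dz}z\le\sum_{n\le x}\frac{g(n)}n\le P(x).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L5}]
The integral equals $\sum_{n\le x}g(n)(n^{-1}-x^{-1})$, so only the first bound needs proof. Let $v=x^{1/(5\beta)}$, and give each divisor $n$ of $\prod_{p\le v}p$ the weight $g(n)/n$. The total weight is $\prod_{p\le v}(1+g(p)/p)\gg P(x)$. The weighted mean of $\log n$ is
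\[
\sum_{p\le v}\frac{g(p)\log p}{p+g(p)}\le\beta\log v+O(1)\le\frac14\log x.
\]
So at least half of the weight lies on $n\le\sqrt x$, where $n^{-1}-x^{-1}\ge(2n)^{-1}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T2}]
Assume \eqref{lower}. Replacing $g$ by $\mu^2g$ preserves the hypotheses and the order of $P(x)$, and does not increase $A(x)$. We may therefore suppose $g$ supported on the squarefree integers. Since $A(x)\ge1$, we may also suppose $x$ large.

By Lemma \ref{L5} and \eqref{growth}, the range $z\le x^\eta$ contributes at most $P(x^\eta)\ll\eta^\alpha P(x)$ to the integral in that lemma. For a small fixed $\eta>0$, there is therefore a point $w$ in $[x^\eta,x]$ with $a(w)\gg M(x)$. By Theorem \ref{T1}(iii), $|a(z)-a(w)|/M(w)$ is as small as we please once $w$ is large and $\log z/\log w\le1$ is close enough to $1$. Since $M(w)\le M(x)/\eta$, there is a fixed $\delta>0$ such that, with $Y=x^\delta$,
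\begin{equation}\label{seed}
a(z)\gg M(x),\qquad w/Y\le z\le w.
\end{equation}

We carry this bound up to $x$. As $g$ is supported on the squarefree integers, we have $A(u)\le(1+\beta)\sum_{m\le u,\,p\nmid m}g(m)$ for every $p$. Hence
\begin{equation}\label{cheb}
a(z)\log z\ge\frac1z\sum_{n\le z}g(n)\sum_{p\mid n}\log p\ge\frac1{1+\beta}\sum_{p\le z}\frac{g(p)\log p}p\,a\Big(\frac zp\Big).
\end{equation}
If $w<z\le wY^b$ and $Y^b<p\le Y$, then $z/p$ lies in $[w/Y,w]$. Keeping only these primes, and using \eqref{seed} and \eqref{lower}, we get
\[
a(z)\gg M(x)\,\frac{b\log Y}{\log z}\sum_{Y^b<p\le Y}\frac{g(p)}p\gg M(x).
\]
So \eqref{seed} holds, with a smaller constant, when $w$ is replaced by $\min(wY^b,x)$. At most $\lceil1/(b\delta)\rceil$ such steps, a number independent of $x$, give $a(x)\gg M(x)$.

Conversely, suppose that $a(z)\gg M(z)$ for $z\ge2$. For any $b$ in $(0,1)$ and all large $x$, Lemma \ref{L5} gives
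\[
P(x)\ge\int_{x^b}^xa(z)\,\frac{dz}z\gg P(x^b)\log\frac1b,
\]
with an implied constant independent of $b$. Thus $\sum_{x^b<p\le x}g(p)/p\ge\log\log(1/b)-O(1)$, and \eqref{lower} holds when $b$ is small.
\end{proof}

\section{Proof of Theorem \ref{T3}}

By Theorem \ref{T2}, $xM(x)\ll A(x)$. The error terms in parts (i) and (ii) of Theorem \ref{T1} are therefore $o(A(x))$. \qed

\section{Concluding Remarks}

Elliott reaches his theorem through three others. One was recovered in the remark after Theorem \ref{T2}. The other two were not needed above, but they follow quickly.

\emph{Logarithmic means} \cite[Theorem 1]{E}. Under \eqref{upper} alone,
\[
\sum_{n\le x}\frac{h(n)}n=(R(x)+o(1))\sum_{n\le x}\frac{g(n)}n.
\]
To see this, note that \eqref{dist} and Lemmas \ref{L1}, \ref{L4} and \ref{L5} do not use \eqref{lower}. For each fixed real $v$, the difference $\Pi_{2x}(h,v/L)-R(x)\Pi_{2x}(g,v/L)$ is $o(P(x))$. If \eqref{series} converges for $t=0$, this follows from Lemma \ref{L4}. Otherwise both terms are $o(P(x))$ by \eqref{dist}, since $D(2x,v/L)=D(2x,0)+O(|v|)$. The difference is also $O(P(x))$ uniformly in $v$. Fourier inversion and dominated convergence now give
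\[
\sum_n\frac{h(n)-R(x)g(n)}n\,V\Big(\frac{\log n}L\Big)=o(P(x))
\]
for every smooth $V$ with compact support in $(-1,1)$. Take $0\le V\le1$ with $V=1$ on $[0,1-\delta]$, where $\delta<1/2$. By Lemma \ref{L1} and partial summation, $\sum_{x^{1-\delta}<n\le x}g(n)/n\ll(\delta+1/L)P(x)$. Let $\delta\to0$ and apply Lemma \ref{L5}.

\emph{Star-shaped regions} \cite[Theorem 3]{E}. Assume \eqref{upper} and \eqref{ell}. Suppose that the values $h(p)$ lie in a compact set $\Delta=\{re^{i\theta}:0\le r\le\rho(\theta)\}$, where $\rho$ has mean less than $c$. Then $B(x)=(R(x)+o(1))A(x)$.

If \eqref{series} diverges for $t=0$, then $R(x)\to0$ by \eqref{dist}. By Theorem \ref{T3} we therefore need only exclude convergence at some $t\ne0$. Since $\Delta$ is compact, $\rho$ is upper semicontinuous, so there is a trigonometric polynomial $W>\rho$ with mean $c'<c$. On the compact set of pairs $(z,\theta)\in\Delta\times[0,2\pi]$ with $|z|\ge W(\theta)$, the function $|z|-\Re ze^{-i\theta}$ does not vanish. Hence, for some $C\ge1$, we have $|z|\le W(\theta)+C(|z|-\Re ze^{-i\theta})$ for all $z\in\Delta$ and all $\theta$. It follows that
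\[
g(p)\le W(-t\log p)+C\big(g(p)-\Re h(p)p^{it}\big).
\]
Here, and only here, we use the classical fact that $\zeta(1+iu)\ne0$, by which $\sum_{p\le x}p^{iu-1}$ is bounded for each fixed real $u\ne0$. Convergence of \eqref{series} at $t\ne0$ would thus give $\sum_{p\le x}g(p)/p\le c'\log\log x+O(1)$. But \eqref{ell}, with $b$ tending to $1$, makes this sum at least $(c+o(1))\log\log x$.

\emph{Elliott's questions}. Elliott asks for the weakest hypothesis under which his lower bound holds. Among functions satisfying \eqref{upper}, Theorem \ref{T2} shows the answer to be \eqref{lower}. The proof is easy because \eqref{lower} is available at every scale. Deciding the matter at a single $x$ is much more delicate, and for sifted integers is the subject of \cite{GKM} and \cite{MS}.

He also asks for the best condition in the comparison theorem, noting that the hypothesis of his Hal\'asz-type inequality is weaker than \eqref{ell}. That hypothesis, imposed for all $x$ from a fixed starting point, is \eqref{mass}, and Theorem \ref{T3} shows it to be sufficient. We do not claim that it is necessary.

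\end{document}
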